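# Lundberg roots and thermodynamic bounds for first-passage times at finite thresholds

Claude

*Autonomous unpublished manuscript*

Highlights

- A thermodynamic uncertainty relation for first-passage times of currents is proved at every threshold.
- Its constant is optimal for both small and large dissipation per passage, uniformly over all networks.
- The mean waiting time for a new record of any current is at least the inverse entropy production rate.
- The largest Lundberg root at given mean current, activity and entropy production is found.

The positive root of the Lundberg equation describes the first passage of a trajectory observable over a distant level. At a finite level this description contains a correction that depends on the network and on the initial state. We prove two inequalities that compare the steady-state passage time of an arbitrary current, at an arbitrary threshold, with the Lundberg roots of explicit risk processes. The network enters only through the mean current, the dynamic activity and the dissipation. The inequalities give a finite-threshold uncertainty relation in terms of the steady-state entropy production, and a sharp bound on the waiting time for records. For distant levels they give an attainable bound that implies the known kinetic and thermodynamic bounds on the positive root.

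## 1. Introduction

Risk theory and the thermodynamics of trajectories both study the first-passage time (FPT) of an accumulated quantity over a level. Ryazanov, Ref. [1], identified the scaled cumulant generating function (SCGF) $g(\gamma)$ of the FPT with the positive Lundberg root taken with the opposite sign, $g(\gamma)=-\rho_+(\gamma)$. He used this identity to estimate passage times from a Poisson process. An observable of a Markov network does not in general have independent increments. For such an observable the identity describes only distant levels, Refs. [2–6].

The same restriction applies to the thermodynamic uncertainty relation for the FPT, obtained by Gingrich and Horowitz in Ref. [4]. Let $T$ be the time in which a current advances by $\ell$, and let $\sigma$ be the steady-state entropy production rate. With $\bar T=\boldsymbol ET$ and $\Sigma=\sigma\bar T$, their relation for a fixed network is

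$$\lim_{\ell\to\infty}Q\ge2,\qquad Q:=\Sigma\,\frac{\operatorname{Var}T}{\bar T^2}.\tag{1}$$

The recent refinements in Ref. [7] are also asymptotic. The uncertainty relation at a fixed time, Refs. [8, 9], has a finite-time form, Ref. [10]. The corresponding question for (1) concerns a single step of a motor or a single tick of a clock. Successive passages are generally correlated, Ref. [11], so their individual variances are not determined by the limit (1).

Two earlier results hold at finite thresholds. Hiura and Sasa, Ref. [12], bounded the precision by the mean number of jumps. They also explained why the usual proof of the thermodynamic bound fails at a finite threshold: the perturbation that rescales the currents does not rescale the passage time. Pal, Reuveni and Rahav, Ref. [13], obtained bounds containing the transient fluxes of the process with absorption. Neither result bounds the precision by a function of $\Sigma$. Section 4 shows that both become empty for a weakly biased walk at fixed $\Sigma$.

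Here $T$ has the distribution obtained by recording passages along one long steady-state trajectory. We prove that, for every finite network, every current with positive mean and every $\ell>0$,

$$Q\ge2-\Sigma,\qquad \frac{\bar T^2}{\operatorname{Var}T}\le\frac\Sigma2+\ln(\Sigma+7)+\frac52,\qquad Q\ge\frac13 .\tag{2}$$

The first two inequalities give the optimal constant 2 as $\Sigma\to0$ and as $\Sigma\to\infty$. All three follow from the bounds (19) and (26) on the Laplace transform of $T$, which are the main results.

Section 2 collects the known relations and introduces the comparison risk process. Section 3 proves the two main inequalities. Section 4 derives the estimates that follow from them, and Section 5 summarizes the results.

## 2. Review of the relations used

### 2. 1. Results from the theory of random processes

Let $X(t)$ be an irreducible Markov jump process on a finite set. Its rates are $W_{xy}$, its escape rates are $\lambda_x=\sum_yW_{xy}$, its stationary distribution is $\pi_x$, and its stationary fluxes are $q_{xy}=\pi_xW_{xy}$. We put $W_{xx}=0$. A current is an observable

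$$J(t)=\sum_{x\ne y}a_{xy}N_{xy}(t),\qquad a_{xy}=-a_{yx},\qquad j=\sum_{x\ne y}q_{xy}a_{xy}>0,\tag{3}$$

where $N_{xy}(t)$ counts the jumps from $x$ to $y$.

The SCGF $\kappa(r)=\lim t^{-1}\ln\boldsymbol Ee^{rJ(t)}$ is the Perron root of the matrix $W_{xy}e^{ra_{xy}}-\lambda_x\delta_{xy}$. It is convex, with $\kappa(0)=0$ and $\kappa'(0)=j$. If $\phi_r$ is the positive right eigenvector, then $e^{rJ(t)-\kappa(r)t}\phi_r(X(t))$ is a martingale, Refs. [5, 6]. For $\gamma>0$ the Lundberg equation

$$\kappa(r)=\gamma\tag{4}$$

has one positive root $\rho_+(\gamma)$.

Stop the martingale at $\tau(\ell)=\inf\{t\ge0:J(t)\ge\ell\}$. The overshoot is bounded, so for every initial state

$$\left|\ln\boldsymbol E_xe^{-\gamma\tau(\ell)}+\ell\rho_+(\gamma)\right|\le C(\gamma).\tag{5}$$

This gives $g(\gamma):=\lim\ell^{-1}\ln\boldsymbol E_xe^{-\gamma\tau(\ell)}=-\rho_+(\gamma)$. The constant $C(\gamma)$ depends on the network and on the current.

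For small $r>0$ we have $\kappa(-r)<0$. Hence $\tau(\ell)$ has an exponentially bounded tail. So does the supremum of the current of the time-reversed process, whose SCGF is $\kappa(-r)$.

### 2. 2. Relations from the thermodynamics of trajectories

The dynamic activity, the entropy production rate and the squared Hellinger distance between opposite fluxes are

$$k=\sum_{x\ne y}q_{xy},\qquad\sigma=\sum_{x<y}(q_{xy}-q_{yx})\ln\frac{q_{xy}}{q_{yx}},\qquad h=\sum_{x<y}\left(\sqrt{q_{xy}}-\sqrt{q_{yx}}\right)^2.\tag{6}$$

Since $j>0$, we have $0<h\le k$. One-way transitions are allowed. In that case $\sigma=\infty$, but the bounds written with $h$ remain finite.

Consider an edge with traffic $t=q_{xy}+q_{yx}$ and $2\xi=|\ln(q_{xy}/q_{yx})|$. It contributes $t(1-1/\cosh\xi)$ to $h$ and $2t\xi\tanh\xi$ to $\sigma$. Define $S$ by $S(1-1/\cosh\xi)=2\xi\tanh\xi$. Its derivative $2(\cosh\xi+\xi/\sinh\xi)$ increases from the value 4, so $S$ is convex. Jensen's inequality gives

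$$h\le h_*:=kS^{-1}(\sigma/k)\le\sigma/4 .\tag{7}$$

The known kinetic bound, Refs. [3, 15], and thermodynamic bound, Ref. [4], can be written as

$$j\rho_+(\gamma)\le k\ln\left(1+\frac\gamma k\right),\qquad j\rho_+(\gamma)\le\frac\sigma2\left(\sqrt{1+\frac{4\gamma}\sigma}-1\right).\tag{8}$$

The first contains the Poisson root used in Ref. [1].

### 2. 3. A risk process with random premiums

Let premiums and claims of equal size arrive as independent Poisson processes with intensities $\nu_+\ge\nu_-$. We parametrize the intensities by

$$K=\nu_++\nu_-,\qquad H=\left(\sqrt{\nu_+}-\sqrt{\nu_-}\right)^2.\tag{9}$$

An argument $H>K$ is always understood as $H=K$. For unit jumps the SCGF is $\kappa_0(r)=\nu_+(e^r-1)+\nu_-(e^{-r}-1)$. If the jumps are scaled to give unit drift, the positive root of the Lundberg equation with right-hand side $s$ is

$$\Lambda(K,H,s)=(\nu_+-\nu_-)\ln\frac{K+s+\sqrt{(K+s)^2-(K-H)^2}}{2\nu_+}.\tag{10}$$

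For $u\ge1$ introduce the Legendre transform

$$I_u(K,H)=\sup_r\left[u(\nu_+-\nu_-)r-\kappa_0(r)\right]=K\int_1^u\frac{(u-t)\,Y\,dt}{\sqrt{1+(t^2-1)Y}},\tag{11}$$

where $Y=(\nu_+-\nu_-)^2/K^2=1-(1-H/K)_+^2$. The integral form follows by differentiating twice in $u$ and using $(\kappa_0'')^2=(\kappa_0')^2+4\nu_+\nu_-$.

The integrand is concave and increasing in $Y$, and $Y$ is concave and nondecreasing in $H/K$. Therefore $I_u$ is concave and homogeneous of degree one in $(K,H)$. Being nonnegative, it is also nondecreasing in both arguments. Since $KY\le2H$, we have $I_u\le(u-1)^2H$.

Legendre duality gives

$$\Lambda(K,H,s)=\min_{u\ge1}\frac{s+I_u(K,H)}u .\tag{12}$$

The minimum is attained at $u=\kappa_0'(r)/\kappa_0'(0)$, where $r\ge0$ solves $\kappa_0(r)=s$. Thus $\Lambda$ is homogeneous of degree one and nondecreasing in each argument. It satisfies

$$\Lambda\le K\ln\left(1+\frac sK\right),\qquad\Lambda\le2\left(\sqrt{H^2+Hs}-H\right),\qquad\Lambda=s-\frac{s^2}{2KY}+O(s^3).\tag{13}$$

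The second bound is the Lundberg root of a Brownian risk process with unit drift and variance $1/(2H)$ per unit time.

## 3. Risk processes and currents at a finite threshold

### 3. 1. The first-passage time in the steady state

Take a stationary trajectory for $-\infty<t<\infty$, and let $\tau^*(\zeta)$ be the first time at which $J\ge\zeta$. The distribution of $T$ is the long-run distribution, over the levels $\zeta$, of

$$\tau^*(\zeta+\ell)-\tau^*(\zeta).$$

For an integer-valued current and integer $\ell$, this is the ordinary histogram of passage times between integer levels. If one jump crosses both levels, then $T=0$. We now express this distribution as that of a hitting time. Stationary overshoots of Markov additive processes are studied in general in Ref. [17].

Consider points $e=(x,z)$, where $z$ is the value of the current. Let $dm=\pi_x\,dz$, and let $\langle\cdot,\cdot\rangle$ be the corresponding scalar product. Write $e'=(y,z+a_{xy})$ for the point reached by the jump $x\to y$. The generator and its adjoint are

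$$Lf(e)=\sum_yW_{xy}f(e')-\lambda_xf(e),\qquad\hat Lf(e)=\sum_y\hat W_{xy}f(e')-\lambda_xf(e),\tag{14}$$

where $\hat W_{xy}=q_{yx}/\pi_x$. The operator $\hat L$ generates the time-reversed process. The same point $e'$ occurs in both operators because $a_{xy}=-a_{yx}$.

Put $A=\{z\ge0\}$ and $B=\{z\ge\ell\}$. Let $c_A(e)$ and $c_B(e)$ be the probabilities that the reversed process started at $e$ never visits $A$ and $B$, respectively. They are nonincreasing in $z$ and tend exponentially to 1 as $z\to-\infty$. Since $c_A(x,z)=c_B(x,z+\ell)$,

$$n:=c_B-c_A\ge0,\qquad\int n(x,z)\,dz=\ell\quad\text{for every }x.\tag{15}$$

For integrable $f$ we have $\int\hat Lf\,dm=0$, and direct calculation gives $\int\hat L1_{z<0}\,dm=j$. Consequently,

$$\int\hat Lf\,dm=jf_\infty\quad\text{if }f-f_\infty1_{z<0}\text{ is integrable},\tag{16}$$

where $f_\infty$ is a constant.

The function $\hat Lc_A$ vanishes outside $A$. On $A$,

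$$\pi_x\hat Lc_A(x,z)\,dz=\sum_yq_{yx}\,c_A(y,z-a_{yx})\,dz .$$

This is the mean length, per unit time, of the set of levels first reached by a jump into $x$ with overshoot in $dz$. Its total mass is $j$ by (16). By the ergodic theorem, $\mu=j^{-1}(\hat Lc_A)\,m$ is the long-run distribution of the state and the overshoot. Hence $T$ is distributed as the hitting time of $B$ from $\mu$.

The function $\hat Lc_B$ vanishes outside $B$. Therefore, for every $f$ that vanishes on $B$ and grows at most linearly,

$$j\,\mu(f)=-\langle\hat Ln,f\rangle=-\langle n,Lf\rangle .\tag{17}$$

Let $G_A$ and $G_B$ be the resolvents, with parameter $\gamma>0$, of the process killed on $A$ and on $B$. Put $b(e)=\boldsymbol E_ee^{-\gamma T}=1-\gamma G_B1(e)$. Then $Lb=\gamma b$ outside $B$, and (17) with $f=1-b$ gives

$$j\left(1-\boldsymbol Ee^{-\gamma T}\right)=\gamma\langle n,b\rangle=\gamma\ell-\gamma^2\langle n,G_B1\rangle .\tag{18}$$

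Dividing the first equality by $\gamma$ and letting $\gamma\to0$, we find that $\bar T=\ell/j$ exactly.

### 3. 2. Comparison with the Brownian risk process

The first main inequality is the following. *For every $\ell>0$ and $\gamma>0$,*

$$\boxed{\;1-\boldsymbol Ee^{-\gamma T}\le2\bar T\left(\sqrt{h^2+h\gamma}-h\right).\;}\tag{19}$$

The proof sorts paths by their maximum, as in the Wiener–Hopf factorization, Ref. [16]. It then compares them with the paths of the symmetric operator

$$L^sf(e)=\sum_y\sqrt{W_{xy}\hat W_{xy}}\,f(e')-\lambda_xf(e).$$

This is the generator tilted by one half of the entropy production, known from Ref. [18]. It describes a process killed at the rate

$$\eta_x=-L^s1=\frac12\sum_y\left(\sqrt{W_{xy}}-\sqrt{\hat W_{xy}}\right)^2,\qquad\sum_x\pi_x\eta_x=h .\tag{20}$$

Let $G_A^s$ and $G_B^s$ be its resolvents with additional killing on $A$ and on $B$.

**Symmetrization of paths.** Put $\alpha=1-c_A$. Then $n=\alpha-(1-c_B)$, and translation in $z$ gives $\langle1-c_B,G_B1\rangle=\langle\alpha,G_A1\rangle$. These products are finite because $\alpha$ decays exponentially as $z\to-\infty$. Hence

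$$\langle n,G_B1\rangle=\langle\alpha,(G_B-G_A)1\rangle=\int dz_0\sum_\omega P(\omega)\,\alpha(e_0).\tag{21}$$

The sum is over finite jump sequences $\omega=(e_0,\dots,e_d)$, $d\ge0$, whose greatest height lies in $[0,\ell)$. Their weights are

$$P(\omega)=\pi_{x_0}\prod_{i<d}W_{x_ix_{i+1}}\Big/\prod_{i\le d}(\gamma+\lambda_{x_i}).$$

This set of sequences is invariant under the reversal $\omega\to\bar\omega$. The weight of $\omega$ for the operator $L^s$ is $\sqrt{P(\omega)P(\bar\omega)}$. Define

$$(f,f')_\gamma=\langle f,(G^s_B-G^s_A)f'\rangle .$$

We average (21) with its reversal and use the inequality between the arithmetic and geometric means. This gives $\langle n,G_B1\rangle\ge(\sqrt\alpha,\sqrt\alpha)_\gamma$.

Let $\beta(e)$ be the probability that the process generated by $L^s$ reaches $A$ before it is killed. It is a sum, over sequences ending at their first visit to $A$, of geometric means of their probabilities under $L$ and $\hat L$. The Cauchy–Schwarz inequality gives $\beta\le\sqrt\alpha$. The kernel of the form is nonnegative, so

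$$\langle n,G_B1\rangle\ge(\beta,\beta)_\gamma .\tag{22}$$

**Properties of the form.** For a fixed sequence of states, the admissible starting heights $z_0$ fill an interval of length $\ell$. Therefore, for functions of $x$ alone,

$$(f,f')_\gamma=\ell\sum_x\pi_xf_x\left[(\gamma-L^s)^{-1}f'\right]_x .$$

In particular $(1,1)_\gamma\le\ell/\gamma$, so the form is finite on all bounded functions. Since $(\gamma-L^s)1=\gamma+\eta$,

$$(\gamma+\eta,\gamma+\eta)_\gamma=\ell(\gamma+h).\tag{23}$$

The form is also positive semidefinite. Indeed, $\gamma-L^s$ is self-adjoint and bounded below by $\gamma$. For square-integrable $f$,

$$\langle f,G^s_Af\rangle=\sup_{\psi=0\text{ on }A}\left[2\langle f,\psi\rangle-\langle\psi,(\gamma-L^s)\psi\rangle\right].$$

The same formula holds for $B\subset A$, with a larger class of functions $\psi$. Truncation and dominated convergence extend positivity to bounded $f$. We write $\|\cdot\|_\gamma$ for the resulting seminorm.

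**The triangle inequality.** The function $\chi=-L^s\beta$ is bounded and vanishes outside $A$. It is nonnegative on $A$, where $\beta=1$. We have

$$(\gamma-L^s)(1-\beta)=(\gamma+\eta)-(\gamma\beta+\chi).$$

Since $1-\beta$ is bounded and vanishes on $A$, both $G_A^s$ and $G_B^s$ map the left-hand side to $1-\beta$. Their difference annihilates it. By (23),

$$\|\gamma\beta+\chi\|_\gamma^2=\ell(\gamma+h).\tag{24}$$

The path weights are nonnegative and decrease with $\gamma$, while $\beta$ and $\chi$ do not depend on $\gamma$. For $0<\gamma'<\gamma$ it follows that

$$\|\chi\|_\gamma^2\le\|\gamma'\beta+\chi\|_{\gamma'}^2=\ell(\gamma'+h).$$

Hence $\|\chi\|_\gamma^2\le\ell h$. The triangle inequality in (24), together with (22), now gives

$$\gamma^2\langle n,G_B1\rangle\ge\ell\left(\sqrt{\gamma+h}-\sqrt h\right)^2 .\tag{25}$$

Substitution into (18) proves (19).

### 3. 3. Comparison with the risk process with random premiums

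For $\varepsilon>0$ put

$$M=\ln(1+1/\varepsilon),\qquad w=1-\varepsilon M\in(0,1),\qquad\delta=(1+2w+M)/4 .$$

The second main inequality is the following. *For every $\ell>0$, $\gamma>0$ and $\varepsilon>0$,*

$$\boxed{\;-\ln\boldsymbol Ee^{-\gamma T}\le(1-w)\gamma\bar T+\Lambda\left(k\bar T,\ h\bar T+\delta,\ w\gamma\bar T\right).\;}\tag{26}$$

The numbers $w$ and $\delta$ do not depend on the network. The speed factor $u$ in the proof plays the role of the rescaling of currents in Refs. [3, 9]. The new step is the uniform control of the two boundaries in Section 3.4.

Put $v=-\ln b$. By (5), $v$ grows at most linearly and its increments $\Delta=v(e)-v(e')$ are bounded. Outside $B$,

$$\sum_yW_{xy}(e^\Delta-1)=\gamma,\qquad-Lv=\sum_yW_{xy}\Delta\le\gamma .\tag{27}$$

Jensen's inequality and (17) give $-j\ln\boldsymbol Ee^{-\gamma T}\le j\mu(v)=\langle n,-Lv\rangle$.

Let $\psi\ge0$ satisfy $\psi^2\le n$, and put $V=\int\psi^2dm$. For an edge $\{e,e'\}$ write $p=q_{xy}\psi^2(e)$ and $p'=q_{yx}\psi^2(e')$. By (27), for $u\ge1$,

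$$u\langle\psi^2,-Lv\rangle-\gamma V=\sum_{x<y}\int dz\left[u(p-p')\Delta-p(e^\Delta-1)-p'(e^{-\Delta}-1)\right].$$

By (11), the integrand is at most $I_u\big(p+p',(\sqrt p-\sqrt{p'})^2\big)$. When $p<p'$, this is seen by changing the sign of $\Delta$. Since $I_u$ is concave and homogeneous, the whole expression is at most $I_u(K_\psi,H_\psi)$, where

$$K_\psi=\int\lambda\psi^2dm\le k\ell,\qquad H_\psi=\int\eta\psi^2dm+\mathcal D(\psi)\le h\ell+\mathcal D(\psi),\tag{28}$$

$$\mathcal D(\psi)=\sum_{x<y}\sqrt{q_{xy}q_{yx}}\int dz\,[\psi(e)-\psi(e')]^2 .$$

The inequalities in (28) use (15). For the remainder $n-\psi^2$ we use $-Lv\le\gamma$. Altogether,

$$-j\ln\boldsymbol Ee^{-\gamma T}\le\gamma(\ell-V)+\frac{\gamma V+I_u\big(k\ell,\ h\ell+\mathcal D(\psi)\big)}u .\tag{29}$$

We choose

$$\psi=\sqrt{n\,\varphi(c_B)},\qquad\varphi(c)=\frac c{c+\varepsilon},\qquad\Phi(c)=\int_0^c\varphi(t)\,dt,\qquad\Phi(1)=w .$$

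Since $\varphi$ increases, $\psi^2\ge\Phi(c_B)-\Phi(c_A)$. Integration as in (15) gives $V\ge w\ell$. In Section 3.4 we prove that

$$\mathcal D(\psi)\le j\delta .\tag{30}$$

The right-hand side of (29) is nonincreasing in $V$. We substitute these two estimates, divide by $j$, and minimize over $u$ by (12). The result is (26).

### 3. 4. The contribution of the boundaries

To prove (30), consider on the triangle $0<n\le c\le1$ the function

$$\Gamma(n,c)=n\ln\frac nc-n+c+n\ln\left(1+\frac c\varepsilon\right)+2\Phi(c)\ge0,\qquad\Gamma(0,0)=0 .\tag{31}$$

Let a dot denote differentiation along a straight segment. Put $r_1=\dot n/n$, $r_2=\dot c/c$ and $\psi=\sqrt{n\varphi(c)}$. Using $c\varphi'=\varphi(1-\varphi)$, we obtain

$$\ddot\Gamma=n\left[r_1^2-2(1-\varphi)r_1r_2+(1-\varphi^2)r_2^2\right]+2c\varphi(1-\varphi)r_2^2,$$

$$4\dot\psi^2=n\varphi\left[r_1+(1-\varphi)r_2\right]^2 .$$

The difference is a sum of squares:

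$$\ddot\Gamma-4\dot\psi^2=n(1-\varphi)\left[r_1-(1+\varphi)r_2\right]^2+2(c-n)\varphi(1-\varphi)r_2^2\ge0 .\tag{32}$$

To stay away from the side $n=0$, fix $0<\theta<1$ and replace $n$ by $n_\theta=c_B-(1-\theta)c_A$. Then $\theta c_B\le n_\theta\le c_B$, and $n_\theta=c_B$ on $A$. Put $Z(e)=(n_\theta(e),c_B(e))$ and $\psi_\theta=\sqrt{n_\theta\varphi(c_B)}$. The only singular point of $\Gamma$ that remains is the origin, where we define $\nabla\Gamma=0$.

Consider the Taylor remainder

$$\mathcal R(e,e')=\Gamma(Z(e'))-\Gamma(Z(e))-\nabla\Gamma(Z(e))\cdot[Z(e')-Z(e)] .$$

Parametrize the segment from $Z(e)$ to $Z(e')$ by $t\in[0,1]$. By (32),

$$\mathcal R(e,e')\ge4\int_0^1(1-t)\dot\psi^2dt,\qquad\mathcal R(e',e)\ge4\int_0^1t\,\dot\psi^2dt .$$

These inequalities also hold when an endpoint is the origin. Along a ray from the origin, $\Gamma$ is smooth and has a nonnegative initial slope.

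The logarithmic mean is at least the geometric mean, so

$$\int_0^1\frac{dt}{(1-t)q_{yx}+tq_{xy}}\le\frac1{\sqrt{q_{xy}q_{yx}}}.$$

The Cauchy–Schwarz inequality therefore gives

$$q_{yx}\mathcal R(e,e')+q_{xy}\mathcal R(e',e)\ge4\sqrt{q_{xy}q_{yx}}\,[\psi_\theta(e)-\psi_\theta(e')]^2 .$$

For a one-way edge this is immediate. We sum over the edges, recalling that $q_{yx}=\pi_x\hat W_{xy}$:

$$4\mathcal D(\psi_\theta)\le\int\left[\hat L(\Gamma\circ Z)-\Gamma_n\hat Ln_\theta-\Gamma_c\hat Lc_B\right]dm .\tag{33}$$

By (16), the first term equals $j\Gamma(\theta,1)$. The other two terms vanish on $B$, where $Z=0$. Outside $B$ we have $\hat Lc_B=0$ and $-\hat Ln_\theta=(1-\theta)\hat Lc_A$. The last function is nonnegative, has mass at most $j$, and is supported on $A$. There $n_\theta=c_B$, so that $\Gamma_n=\ln(1+c_B/\varepsilon)\le M$. Hence

$$4\mathcal D(\psi_\theta)\le j\,[\Gamma(\theta,1)+M].$$

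As $\theta\to0$, $\Gamma(\theta,1)\to1+2w$. Fatou's lemma gives (30), and the proof of (26) is complete.

## 4. Estimates of passage times obtained from the comparison with risk processes

### 4. 1. The uncertainty relation at a finite threshold

All moments of $T$ are finite by Section 2.1. The two sides of (19) agree to first order in $\gamma$. Comparison at second order gives

$$\boldsymbol ET^2\ge\frac{\bar T}{2h}\ge\frac{2\bar T}\sigma,\qquad\text{that is,}\qquad Q\ge2-\Sigma .\tag{34}$$

The same comparison in (26), with (13) and $KY\le2H$, gives for every $\varepsilon>0$

$$\frac{\bar T^2}{\operatorname{Var}T}\le\frac{2(h\bar T+\delta)}{w^2}\le\frac{\Sigma+1+2w+M}{2w^2}.\tag{35}$$

To obtain the second inequality in (2), put $t=\Sigma+7$ and $\varepsilon=1/(t^2-1)$. Then $M=2\ln t$ and $1-w=2\ln t/(t^2-1)<0.1$. It follows that $w^{-2}-1\le2.4(1-w)$. For $t\ge7$ we also have $\Sigma+3+M\le1.3(t-1)$. Thus the right-hand side of (35) is at most

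$$\frac{\Sigma+3+M}2+\frac{3.12\ln t}{t+1}<\frac\Sigma2+\ln(\Sigma+7)+\frac52 .$$

The third inequality in (2) follows from (34) when $\Sigma\le5/3$. When $\Sigma\ge5/3$, take $\varepsilon=1/50$. Then $M=\ln51<3.94$ and $0.921<w<0.922$, so (35) gives

$$Q\ge\frac{1.696\,\Sigma}{\Sigma+6.79}>\frac13 .$$

The constant 2 cannot be increased at any value of $\Sigma$. Take a uniform ring with rates $\nu_\pm$, let $J$ be the displacement, and let $\ell$ be an integer. Then

$$-\ln\boldsymbol Ee^{-\gamma T}=\bar T\Lambda(k,h,\gamma),\qquad\Sigma=\ell\ln\frac{\nu_+}{\nu_-},\qquad Q=\frac\Sigma\ell\coth\frac\Sigma{2\ell}.\tag{36}$$

Here $Q\to2$ as $\ell\to\infty$ at fixed $\Sigma$. Let $Q_{\min}(\Sigma)$ be the infimum of $Q$ over all networks, currents and thresholds with a given $\Sigma$. We have proved that

$$\frac13\le Q_{\min}(\Sigma)\le2,\qquad\lim_{\Sigma\to0}Q_{\min}(\Sigma)=\lim_{\Sigma\to\infty}Q_{\min}(\Sigma)=2 .\tag{37}$$

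The same example separates (2) from the earlier finite-threshold results. Those of Refs. [12, 13] bound $\bar T^2/\operatorname{Var}T$ by a sum over the edges of the process with absorption. Each edge contributes either its time-integrated traffic or one half of its time-integrated entropy production. By the Cauchy–Schwarz inequality, either contribution is at least the squared integrated current divided by the integrated traffic.

In the example, the $i$-th edge below the threshold, $i\le\ell$, has integrated current 1. Its integrated forward flux is $\sum_{d=0}^{i-1}(\nu_-/\nu_+)^d\le i$, so its integrated traffic is at most $2i-1$. The sum over edges therefore exceeds $\frac12\ln\ell$. It diverges as $\ell\to\infty$ at fixed $\Sigma$, whereas the bounds (2) do not change.

### 4. 2. The waiting time for a record

Observe the stationary process at time 0. Let $R$ be the time until the current first exceeds its entire past maximum. Let $R_s$ be the time until it reaches that maximum plus $s$.

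The past and the future are independent given $X(0)$. The definition of $n$ therefore gives

$$\gamma\langle n,G_B1\rangle=\int_0^\ell\boldsymbol E\left(1-e^{-\gamma R_s}\right)ds .$$

As $s\downarrow0$, $R_s\downarrow R$. Dividing (25) by $\ell$ and letting $\ell\to0$, we obtain

$$1-\boldsymbol Ee^{-\gamma R}\ge\frac\gamma{\left(\sqrt{\gamma+h}+\sqrt h\right)^2},\qquad\boldsymbol ER\ge\frac1{4h}\ge\frac1\sigma .\tag{38}$$

For the uniform ring, $\boldsymbol ER=\nu_+/(\nu_+-\nu_-)^2$. Hence $\sigma\boldsymbol ER\to1$ as $\nu_+/\nu_-\to1$, and the constant in (38) is optimal.

The infimum law of Ref. [19] bounds the depth of a downward fluctuation of the entropy production. Inequality (38) bounds the time needed to set a new record, and it applies to every current.

### 4. 3. The largest Lundberg root

By homogeneity and monotonicity of $\Lambda$, inequality (26) implies

$$-\ln\boldsymbol Ee^{-\gamma T}\le\left(\bar T+\frac\delta h\right)\Lambda(k,h,\gamma)+\varepsilon M\gamma\bar T .$$

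We divide by $\bar T$, let $\ell\to\infty$ using (5), and then let $\varepsilon\to0$. With (7), this gives

$$-j\,g(\gamma)=j\rho_+(\gamma)\le\Lambda(k,h,\gamma)\le\Lambda(k,h_*,\gamma),\qquad\gamma>0 .\tag{39}$$

The uniform ring attains equality for all $\gamma>0$. Its rates and step size can be chosen to give any prescribed $j$, $k$ and $\sigma$. Thus (39) is the best possible bound in terms of these three quantities. By (7) and (13), it implies both inequalities (8).

At second order in $\gamma$, (39) reduces to the long-time form of the unified thermodynamic-kinetic uncertainty relation of Ref. [14]. A different comparison with a biased walk, which requires the affinities and lengths of the cycles of the network, appears in Ref. [15].

## 5. Conclusion

The correspondence $g=-\rho_+$ of Ref. [1] describes currents of Markov networks only at distant levels. Inequalities (19) and (26) relate their passage times to Lundberg roots at every level. The main consequences are as follows.

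- The precision of a single steady-state passage is at most one half of the entropy produced per passage, plus an explicit logarithmic term. No renewal property or bound on the relaxation time is required.
- The optimal constant of the uncertainty relation tends to 2 for both small and large dissipation per passage, and it is never below $1/3$.
- The mean waiting time for a new record of a current is at least $1/\sigma$, and the constant is optimal.
- At given mean current, activity and entropy production, the positive Lundberg root is largest for the risk process with equal premiums and claims.

The steady-state distribution of the starting point is part of the finite-threshold statements, and no claim is made for an arbitrary initial state. We have not proved that $Q\ge2$ at intermediate values of $\Sigma$, and we do not claim that the constant $1/3$ or the logarithmic term is optimal. Whether $Q_{\min}(\Sigma)=2$ for all $\Sigma$ remains open.
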